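\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssr}{\textbf{SSR}}
\newcommand{\ussr}{\textbf{USSR}}
\newcommand{\ppoly}{\textbf{P/poly}}
\newcommand{\tcpoly}{\ensuremath{\mathbf{TC}^0\textbf{/poly}}}

\title{A counting proof that {\ussr} is in {\ppoly}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Unary Sum of Square Roots (\ussr) problem asks whether
$\sum_{i=1}^k \delta_i\sqrt{a_i}>0$, for given signs $\delta_i$ and integers
$1\le a_i\le k$. Balaji and Datta proved that it lies in {\ppoly}, and even in
{\tcpoly}. We give a short proof from first principles, with the same
$O(k^2\log k)$ bits of advice. A count shows that the nonzero sums occupy fewer
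than $2k$ orders of magnitude in base $4k^2$, and each of these is handled by
storing three digits per square root. The proof needs no linear programming,
linear algebra, Diophantine approximation or algebraic number theory, and the
algorithm only adds numbers of $O(\log k)$ bits.
\end{abstract}

\section{Introduction}

An instance of the Sum of Square Roots problem (\ssr) consists of positive
integers $a_1,\dots,a_k$ and signs $\delta_1,\dots,\delta_k\in\{-1,1\}$, and the
task is to decide whether $\sum_{i=1}^k\delta_i\sqrt{a_i}$ is positive. The
problem arises whenever the lengths of two polygonal paths with integer vertices
are compared, and its complexity has been open since the work of Garey, Graham
and Johnson~\cite{GGJ76}. The obstacle is precision: the known lower bounds on
the magnitude of a nonzero sum are doubly exponentially small. This remains so
for the \emph{unary} variant {\ussr}, in which $1\le a_i\le k$ for all $i$.

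\subsection*{Prior work}

Allender et al.~\cite{ABKM09} placed {\ssr} in the Counting Hierarchy, and a
recent preprint of Meiburg~\cite{Mei26} lowers the level. For {\ussr}, Balaji and
Datta~\cite{BD23} obtained a {\ppoly} upper bound in two ways, both after
rewriting the input over square-free radicands. Their first proof replaces the
square roots by short integers that give every instance the same sign. These
integers come from Muroga's theorem~\cite{Mur71}, which is proved by passing to a
vertex of a polyhedron and bounding its coordinates by Cramer's rule. Their second
proof expands the input in a basis of instances of least value. It uses Cramer's
rule, root separation and an error analysis of floating-point arithmetic.

Another short route to such integers is the theorem of Frank and
Tardos~\cite{FT87}; see~\cite{FPS26} for a version with real inputs. There one
applies Dirichlet's theorem on simultaneous approximation to the vector of
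weights, recurses on the vector of errors, and combines the resulting integer
vectors.

\subsection*{Our work}

We give a simpler proof of the theorem of Balaji and Datta.

\begin{theorem}[\cite{BD23}]\label{thm:main}
${\ussr}\in{\ppoly}$.
\end{theorem}

We also recover the two refinements in~\cite{BD23}: the advice has
$O(k^2\log k)$ bits, and the algorithm runs in {\tcpoly}
(Remark~\ref{rmk:tc}).

The routes through Muroga and Frank--Tardos build integer forms that vanish
exactly on prescribed instances, or separate them exactly. This is what calls for
determinants or for Dirichlet's theorem, and the upper bound does not require it.
We simply round the square roots down, at several precisions. The rounded numbers
may be very long, but if the sum is already known to be small, then their leading
digits must cancel and need not be stored. It remains to see that few precisions
are needed, and this takes one counting argument. The input needs no
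preprocessing, and since every number involved has $O(\log k)$ bits, the circuit
bound needs no results on division or on iterated addition of long integers.

\subsection*{Related work}

Both ingredients have precedents. Proposition~\ref{prop:scales} is a variant of a
lemma of Goemans, reported by Radzik~\cite{Rad98} (see also~\cite{DKNV20}), by
which a sequence of positive signed subset sums of $n$ reals can halve only
$O(n\log n)$ times. Asadi et al.~\cite{ACG26} likewise bound the number of dyadic
intervals met by small integer combinations of given reals. The count we use is
the standard one behind Siegel's lemma; Kane, Lovett and Moran~\cite{KLM17} use a
similar count for linear decision trees. Truncating weights at several scales and
reducing them modulo small numbers is familiar from simulations of threshold
gates by majority circuits~\cite{GHR92,Hof96}, which take short integer weights
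as their starting point. The second proof in~\cite{BD23} also sorts instances by
magnitude. Our contribution is the observation that the count and the truncation
together prove Theorem~\ref{thm:main} directly from the real weights. None of the
cited results is used below.

\section{Preliminaries}

An \emph{instance of size $k$} is a list of $k$ pairs
$(\delta_i,a_i)\in\{-1,1\}\times[k]$, where $[k]=\{1,\dots,k\}$. Its
\emph{value} is
\[
  \sigma=\sum_{i=1}^k\delta_i\sqrt{a_i}.
\]
Radicands may repeat, and the value may be zero. Each pair is written in a field
of fixed width, in unary or in binary. To prove Theorem~\ref{thm:main} we need a
polynomial-time algorithm that decides whether $\sigma>0$ when given an
\emph{advice string} of polynomial length depending only on $k$. The class
{\tcpoly} consists of the languages with non-uniform circuits of constant depth
and polynomial size, built from AND, OR, NOT and unweighted threshold gates.

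\section{A non-uniform algorithm for USSR}

Fix $k$ and put $B=4k^2$. Let $V$ be the finite set consisting of $0$ and the
values of all instances of size $k$. Flipping all the signs shows that
$|\sigma|\in V$ whenever $\sigma\in V$. Define the \emph{scales}
$\lambda_1>\dots>\lambda_t>\lambda_{t+1}=0$ by
\[
  \lambda_1=\max V,\qquad
  \lambda_{j+1}=\max\{v\in V : v\le \lambda_j/B\},
\]
stopping when $0$ is reached. The scales may be tiny, but there are few of them.

\begin{prop}\label{prop:scales}
$t<2k$.
\end{prop}

\begin{proof}
Suppose that $t\ge 2k$, and consider the $B^{2k}$ sums
$\sum_{j=1}^{2k}c_j\lambda_j$ with $c_j\in\{0,\dots,B-1\}$. They are distinct, as
for expansions in base $B$. Indeed, if two coefficient vectors first differ at
$j$, then that position contributes at least $\lambda_j$ to the difference in
absolute value, while the later ones contribute less than
$(B-1)\lambda_j(B^{-1}+B^{-2}+\cdots)=\lambda_j$.

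On the other hand, each $\lambda_j$ is a sum of $k$ terms $\pm\sqrt a$ with
$a\in[k]$. So each of our sums can be written as $\sum_{a=1}^k n_a\sqrt a$ with
integers $|n_a|\le 2k\cdot(B-1)\cdot k=B(B-1)/2$. There are fewer than $B^2$
choices for each $n_a$, and hence fewer than $B^{2k}$ such numbers, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} via Truncation}

The advice is the $t\times k$ table of residues
\[
  T_j(a)=\left\lfloor \frac{B^2\sqrt a}{\lambda_j}\right\rfloor \bmod B^3
  \qquad (j\in[t],\ a\in[k]).
\]
Thus $T_j(a)$ consists of three base-$B$ digits of $\sqrt a/\lambda_j$. The
scales themselves are not stored. The algorithm is as follows.
\begin{enumerate}
\item For each $j\in[t]$, compute the integer $r_j\in[-B^3/2,\,B^3/2)$ congruent
      to $\sum_{i=1}^k\delta_iT_j(a_i)$ modulo $B^3$.
\item Output the sign of the first $r_j$ with $|r_j|\ge k$. If there is none,
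      output $0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:scales} the advice has $O(k^2\log k)$ bits, and the
algorithm runs in polynomial time. We show that it outputs the sign of $\sigma$.
As it scans $j=1,2,\dots$, we maintain the invariant $|\sigma|\le\lambda_j$,
which holds for $j=1$.

Suppose that the invariant holds for some $j\le t$. The integer
$S=\sum_{i=1}^k\delta_i\lfloor B^2\sqrt{a_i}/\lambda_j\rfloor$ differs from
$B^2\sigma/\lambda_j$ by less than $k$, so $|S|<B^2+k<B^3/2$. Since
$S\equiv r_j \pmod{B^3}$, it follows that $S=r_j$. Therefore
\[
  \left|\,r_j-\frac{B^2\sigma}{\lambda_j}\right|<k .
\]
If $|r_j|\ge k$, this shows that $\sigma$ has the sign of $r_j$, and the output is
correct. Otherwise it gives $B^2|\sigma|/\lambda_j<2k\le B$, that is,
$|\sigma|<\lambda_j/B$. As $|\sigma|\in V$, we get $|\sigma|\le\lambda_{j+1}$, and
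the invariant is maintained. Finally, if the scan passes all $t$ rows, then
$|\sigma|\le\lambda_{t+1}=0$, and the output $0$ is correct.
\end{proof}

\begin{remark}\label{rmk:tc}
The same algorithm shows that ${\ussr}\in\tcpoly$. The residue
$\delta_iT_j(a_i)\bmod B^3$ depends only on the pair $(\delta_i,a_i)$, which has
$2k$ possible values. So an OR of ANDs can write it in unary on $B^3$ wires. For
each $j$, the number of ones on these $kB^3$ wires determines $r_j$, and two
threshold gates test whether that number has a given value. Hence the conditions
$r_j\ge k$ and $|r_j|<k$ are ORs of polynomially many such tests. The circuit
outputs
\[
  \bigvee_{j\le t}\Big([r_j\ge k]\wedge\bigwedge_{\ell<j}[\,|r_\ell|<k\,]\Big),
\]
and has constant depth and polynomial size.
\end{remark}

\begin{remark}
The proof is unchanged if $\sqrt1,\dots,\sqrt k$ are replaced by any $k$ fixed
real numbers and $\delta_i=0$ is allowed. It therefore also gives the extension to
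arbitrary fixed reals noted in~\cite{BD23}. By repeating terms and padding with
zero terms, it covers radicands and integer coefficients bounded by any fixed
polynomial in the number of terms.
\end{remark}

\section{Summary and Conclusion}

The {\ppoly} bound for {\ussr} follows from two facts: the values of the
instances occupy few scales, and a few digits at each scale either reveal the
sign or show that the value belongs to a lower scale. The argument does not yield
the small integer weights of Muroga or of Frank and Tardos, and it says nothing
about how small the scales are. It suggests two questions, close to those raised
in~\cite{BD23}.
\begin{enumerate}
\item Can a correct table $T$ be recognized within the polynomial hierarchy? This
      would place {\ussr} in that hierarchy.
\item For radicands of exponential size, the table has exponentially many columns
      and our bound on the number of rows is also exponential. Is there a succinct
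      substitute that puts {\ssr} in {\ppoly}?
\end{enumerate}

\end{document}
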